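\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\FF}{\mathbb F}
\newcommand{\KK}{\mathbb K}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cU}{\mathcal U}
\newcommand{\Tw}{\operatorname{Tw}}
\newcommand{\Kh}{\operatorname{Kh}^{\mathrm{red}}}
\newcommand{\tH}{\widetilde H}

\title[The pillowcase and odd Khovanov homology]{Odd Khovanov homology and the Fukaya category of the pillowcase}
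\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hedden, Herald, Hogancamp and Kirk attach to a $2$-stranded tangle a twisted complex of figure eight Lagrangians in the pillowcase, with coefficients in $\FF_2$. We lift this invariant to the ring $\ZZ[\xi]/(\xi^2-1)$. At $\xi=1$ the lift is the integral invariant of Kotelskiy, Watson and Zibrowius. At $\xi=-1$ its Floer cohomology with the traceless character variety of any rational tangle is the reduced odd Khovanov homology of the corresponding closure. This gives immersed curve invariants for odd Khovanov homology over every field. We show that two structural theorems of the even theory fail for them: in characteristic zero the curves need not be linear, and the cube spectral sequence for a pair of tangles need not collapse.
\end{abstract}

\maketitle

\section{Introduction}

The traceless $SU(2)$ character variety of a sphere with four marked points is the pillowcase $P$. In \cite{HHHK}, Hedden, Herald, Hogancamp and Kirk replaced each resolution of a $2$-stranded tangle by copies of one of two figure eight curves $L_0,L_1$ in the smooth locus $P^*$. They obtained a twisted complex over the Fukaya category with $\FF_2$ coefficients, proved that its homotopy type is a tangle invariant, and recovered reduced Khovanov homology by pairing it with an arc. Kotelskiy, Watson and Zibrowius subsequently defined an invariant over $\ZZ$ with a general gluing theorem \cite{KWZ1}, identified its reduction mod $2$ with that of \cite{HHHK} in \cite{KWZ2}, and proved that the resulting immersed curves are linear \cite{KWZ3}; see \cite{KWZ4} for other fields.

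Khovanov homology over $\FF_2$ has a second integral lift, the odd Khovanov homology of Ozsv\'ath, Rasmussen and Szab\'o \cite{ORS}. Both lifts are specializations of Putyra's \emph{unified} Khovanov homology \cite{Pu,PS}, which is defined over
\[\ZZ_u=\ZZ[\xi]/(\xi^2-1).\]
The even theory is the case $\xi=1$ and the odd theory is the case $\xi=-1$. Write $\Kh_u$ and $\Kh_o$ for the reduced unified and odd homologies. Our main result is that the pillowcase invariant exists over $\ZZ_u$.

\begin{theorem}\label{main}
A diagram of an oriented $2$-stranded tangle $T\subset D^3$, possibly with closed components, determines a bigraded twisted complex $(L_T,\delta_T)\in\Tw\mathrm{Fuk}(P^*;\ZZ_u)$ built from $L_0$ and $L_1$. Its homotopy type depends only on the isotopy class of $T$ rel boundary. Up to homotopy and an overall grading shift, setting $\xi=1$ gives the integral invariant of \cite{KWZ1}, and reducing further to $\FF_2$ gives the invariant of \cite{HHHK}.
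\end{theorem}

For $s\in\QQ P^1$, let $Q(s)$ be the rational tangle whose traceless character variety is a straight arc $W(s)\subset P$ of slope $s$. Let $T(s)=\overline{Q(s)}\cup T$, where the bar denotes reflection in the Conway sphere.

\begin{theorem}\label{pairing}
For every $s$ there is an isomorphism of relatively bigraded $\ZZ_u$-modules
\[H^*\big(\hom(W(s),(L_T,\delta_T))\big)\cong \Kh_u(T(s)).\]
The same holds after any change of coefficients. In particular, if $L^o_T$ is the specialization at $\xi=-1$, then $H^*(\hom(W(s),L_T^o))\cong\Kh_o(T(s);\ZZ)$.
\end{theorem}

Over a field, twisted complexes on a surface are classified by curves \cite{HKK,KWZ1}. Put $\Delta(a/b,c/d)=|ad-bc|$ for fractions in lowest terms.

\begin{corollary}\label{curves}
Over any field $\KK$, the invariant $L_T^o$ is represented by a collection of closed immersed curves with local systems. There are slopes $s_1,\dots,s_m$, possibly repeated, such that
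\[\dim\Kh_o(T(s);\KK)=\tfrac12\sum_{j}\Delta(s,s_j)\qquad\text{for all }s\notin\{s_1,\dots,s_m\}.\]
\end{corollary}

A closed curve is \emph{linear} of slope $s$ if it has representatives whose tangent lines are arbitrarily close to slope $s$. Over $\FF_2$ the odd curves are the even ones, so they are linear by \cite{KWZ3}. One would like the same statement over every field, but it is false.

\begin{theorem}\label{nonlinear}
Let $\KK$ have characteristic zero. If every component of $L_T^o\otimes\KK$ is linear, then all components have the same slope. If some rational closure of $T$ is the unknot, then the components are all linear if and only if $T$ is a rational tangle.
\end{theorem}

The morphism complex between two tangle invariants is filtered by the cube grading. The introduction of \cite{HHHK} asks for tangles for which the resulting spectral sequence has higher differentials. The gluing theorem of \cite{KWZ1} shows that there are none in the even theory. The odd theory has them.

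\begin{theorem}\label{noncollapse}
Let $\KK$ be a field. The spectral sequence of $\hom(L^o_V,L^o_T)\otimes\KK$ has $E_2$ page $\Kh_o(\overline V\cup T;\KK)\otimes\KK^2$. If $\operatorname{char}\KK\ne2$ and $V=T$ is the $(2,-2)$-pretzel tangle, it does not collapse at $E_2$.
\end{theorem}

Odd Khovanov homology has been extended to tangles before, using chronological cobordisms \cite{Pu}, quasi-associative arc algebras \cite{NP} and super foams \cite{SV}. To reach the Fukaya category we need an ordinary complex of modules over the six-dimensional algebra of \cite{HHHK}. We obtain one by describing the odd cube in terms of checkerboard surfaces, where all signs are canonical. This description is close in spirit to Bloom's proof of mutation invariance \cite{Bl} and to Scaduto's use of homology orientations \cite{Sc}. The homotopies behind Theorems \ref{nonlinear} and \ref{noncollapse} are a tangle version of the module structure studied by Migdail and Wehrli \cite{MW}.

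We do not address functoriality under cobordisms or tangles with more strands. Theorem \ref{nonlinear} also leaves the following problem open.

\begin{question}
Which closed curves occur as components of $L^o_T\otimes\QQ$?
\end{question}

\noindent{\bf Organization:} Section \ref{fuk} collects the facts we use about the Fukaya category. Section \ref{odd} gives the checkerboard model, and Section \ref{twisted} defines the twisted complex. Theorems \ref{main} and \ref{pairing} are proved in Section \ref{results}. Section \ref{geography} treats the curves, and Section \ref{example} contains the example of Theorem \ref{noncollapse}.

\section{Arcs and figure eights in the pillowcase}\label{fuk}

\subsection{Arcs}
The pillowcase is the quotient of $\RR^2$ by $(2\pi\ZZ)^2$ and $-1$. It is flat, with four corners of cone angle $\pi$, and $P^*$ is the complement of the corners. Call $*=[0,\pi]$ the special corner. Then $W(s)$ is the straight arc of slope $s$ joining two of the other three corners. As in \cite{HHHK}, the one-crossing tangle $T_\times$ and its resolutions $T_0,T_1$ correspond to $W_\times=W(0)$, $W_0=W(1)$ and $W_1=W(\infty)$. Braiding the ends of a tangle acts on slopes through $PSL_2(\ZZ)$, transitively on ordered pairs with $\Delta(s,s')=1$.

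We use the combinatorial model \cite{HKK} of the wrapped Fukaya category, whose structure constants are integers. The endomorphism ring of $W(s)$ is $\ZZ[t,t']/(tt')$, where $t$ and $t'$ are the chords going once around its ends. If $\Delta(s,s')=1$, the morphisms $W(s)\to W(s')$ have as a basis the chords around the common corner. The cone of the shortest one is the arc $W(s'')$ obtained by joining the two arcs along it. Interchanging $s$ and $s'$ produces the other slope adjacent to both. We orient $P$ so that the cone of $W_0\to W_1$ is $W_\times$. By equivariance, $Q(s'')$ then always has a diagram with a crossing whose $0$- and $1$-resolutions represent $Q(s)$ and $Q(s')$.

The full subcategory on $W_0,W_1$ has no higher products \cite{KWZ1,KWZ2}. It is the algebra $\cB$ with idempotents $1_0,1_1$, arrows $u:0\to1$ and $v:1\to0$, and loops $D_0,D_1$, in which every product of a loop with an arrow is zero. Reversing paths identifies $\cB$ with its opposite. We regard twisted complexes over $W_0,W_1$ as bounded complexes of projective left $\cB$-modules, with $W_i=\cB1_i$. The element
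\[H=uv+vu+D_0+D_1\]
is central, and $\cB$ is free of finite rank over $\ZZ[H]$. The quotient $A=\cB/H\cB$ is generated by $u,v$ subject to $uvu=vuv=0$. It has basis $1_0,1_1,u,v$, $c_0=vu$, $c_1=uv$. We keep this notation for all coefficient rings.

\subsection{Gradings}\label{gradings}
The homological grading $h$ places $\cB$ in degree $0$. The quantum grading is given by $q(u)=q(v)=-1$ and $q(D_i)=-2$, and $q^kX$ denotes $X$ with its quantum grading raised by $k$. The single grading of \cite{HHHK} is $h+q$.

We also use $\nu=h-q/2$. A chord going once around a nonspecial corner has $\nu=1$, so $\nu$ is the grading of the constant line field on $P^*$. A curve graded for this line field has a real \emph{phase} at each point, lifting the angle of its tangent line divided by $\pi$. An intersection point at which two curves have phases $\phi$ and $\phi'$ is a morphism from the first to the second of degree $\lceil\phi-\phi'\rceil$ \cite{HKK}.

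\subsection{Figure eights}
The figure eight $L_i$, with the appropriate rank one local system, is the cone of $H:q^{-2}W_i\to W_i$ \cite{KWZ1,KWZ2}. It therefore corresponds to the module $A1_i$. Let $\cF:D(A)\to D(\cB)$ be restriction of scalars between the derived categories of graded modules, and let $\cG=A\otimes^L_\cB-$ be its left adjoint. Since $H$ is central and is not a zero divisor, there are exact triangles
\begin{equation}\label{triangles}
q^{-2}X\xrightarrow{\,H\,}X\to\cF\cG X,\qquad\qquad q^{-2}C[1]\to\cG\cF C\to C.
\end{equation}
The algebra $\operatorname{Ext}_\cB(A,A)$ consists of $A$ in degree $h=0$ and the bimodule $q^2A$ in degree $h=1$. These are free abelian groups, so the subcategory on $L_0,L_1$ has a minimal model $\cL$ over $\ZZ$.

\begin{lemma}\label{embed}
Let $C$ be a bounded complex of finite sums of shifts of the modules $A1_i$. Replacing $A1_i$ by $L_i$ and keeping the differential gives a twisted complex $L(C)$ over $\cL$, which represents $\cF C$.
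\end{lemma}

\begin{proof}
The product $\mu^n$ has $h$-degree $2-n$, so it vanishes on $A\subset\cL$ for $n>2$. The Maurer--Cartan equation thus reduces to $d^2=0$. As a complex of $\cB$-modules, $L(C)$ is built from the two-term resolutions of the terms of $C$, joined by lifts of $d$ and by homotopies. Projection to the cokernels of $H$ is a chain map to $\cF C$. Filtering by the homological degree of $C$ shows that it is a quasi-isomorphism.
\end{proof}

\begin{lemma}\label{signs}
Multiplying the actions of $u$ and $v$ on a complex of graded $A$-modules by signs depending only on $q$ gives an isomorphic complex. The isomorphism is multiplication by a sign on each $1_iC^{*,q}$.
\end{lemma}

\begin{proof}
The subcomplexes $1_iC^{*,q}$, joined by $u$ and $v$, form two infinite chains. Rescale them one after another.
\end{proof}

\section{Odd Khovanov homology from checkerboard surfaces}\label{odd}

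\subsection{Attaching a cell}
For a nonempty finite complex $X$ with the homotopy type of a graph, put
\[M(X)=\Lambda^*\big(\tH^0(X)\oplus H^1(X)\big).\]
All generators are odd, $|x|$ denotes parity, and tensor products obey the Koszul sign rule. A class $a\in\tH_0(X)$ acts on $M(X)$ by contraction $\iota_a$.

Let $X\cup e$ be obtained by attaching an oriented $1$-cell. It has a boundary $\partial e\in\tH_0(X)$ and a dual class $e^*\in H^1(X\cup e)$, and exactly one of these is nonzero. Let $r_e:M(X\cup e)\to M(X)$ be restriction, an even map. Define an odd map $s_e:M(X)\to M(X\cup e)$ as follows.
\begin{itemize}
\item If $\partial e\ne0$, then $r_e$ identifies $M(X\cup e)$ with the image of $\iota_{\partial e}$. Put $s_e=\iota_{\partial e}$.
\item If $\partial e=0$, then $r_e$ is onto, with kernel the ideal $(e^*)$. Put $s_e(r_ey)=e^*\wedge y$.
\end{itemize}
In both cases $s_e$ is an isomorphism on top exterior powers, and
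\begin{equation}\label{onecell}
r_es_e=\iota_{\partial e},\qquad s_er_e=e^*\wedge,\qquad s_e(x\wedge r_ey)=s_e(x)\wedge y.
\end{equation}
In particular $r_es_er_e=0$ and $s_er_es_e=0$.

\begin{lemma}\label{twocells}
For distinct cells $e,f$ attached to $X$ we have $r_er_f=r_fr_e$, $r_es_f=s_fr_e$ and $s_es_f=-s_fs_e$.
\end{lemma}

\begin{proof}
Call $e$ and $f$ \emph{parallel} if $\partial e=\sigma\,\partial f\ne0$ in $\tH_0(X)$ with $\sigma=\pm1$. If they are not parallel, then whether $s_e$ is a contraction or a multiplication does not depend on the presence of $f$, and vice versa. The identities hold because contractions with $\tH_0$ and multiplications by $H^1$ anticommute with one another and commute with restriction.

Suppose they are parallel. Then $r_es_f=0$, since $f^*$ vanishes on $X\cup f$. Also $s_fr_e=0$, since $\partial f$ vanishes on $X\cup e$. Finally $e^*=-\sigma f^*$ on $X\cup e\cup f$, so
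\[s_es_f=e^*\wedge\iota_{\partial f}=-f^*\wedge\iota_{\partial e}=-s_fs_e.\qedhere\]
\end{proof}

\subsection{The cube}
Let $K$ be a link diagram in $S^2$ with $n$ crossings and a checkerboard coloring. Each resolution $j\in\{0,1\}^n$ bounds a black surface $F_j$. At a crossing $e$, one of the two resolutions has a black band. We orient its core and treat it as a $1$-cell. Call $e$ \emph{additive} if the band is present in the $1$-resolution, and \emph{subtractive} otherwise.

Introduce an odd variable $\theta_e$ for each crossing, and let $\theta_j$ be the product of the $\theta_e$ over the additive crossings with $j_e=1$. Place the group $\theta_j\otimes M(F_j)$ at the vertex $j$. On the edges in direction $e$, place $\theta_es_e$ if $e$ is additive and $r_e$ if $e$ is subtractive. These maps are even, and they commute by Lemma \ref{twocells}. Let $C^o(K)$ be the total complex, formed with the usual cube signs.

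\begin{proposition}\label{isodd}
$C^o(K)$ is isomorphic to the reduced odd Khovanov complex of $K$.
\end{proposition}

\begin{proof}
We recall the definition from \cite{ORS}. The vertex $j$ carries $\Lambda^*V_j$, where $V_j=\tH_0(\partial F_j)$ is spanned by differences of circles. A merge identifies two circles. A split is left multiplication by $a_1-a_2$, the two new circles being ordered by an arrow chosen at the crossing. The edges are then given signs which make every face anticommute. This is no condition on the \emph{ladybug} faces, where both paths split a circle and merge it back. Those faces come in two types, X and Y, interchanged by reversing one arrow. The product of the four signs is required to be $+1$ on all faces of one type and $-1$ on all faces of the other.

The Mayer--Vietoris sequence for the black and white surfaces, followed by Alexander duality, gives $V_j\cong\tH_0(F_j)\oplus H^1(F_j)$. Let $V_j$ act on $M(F_j)$ by contraction and multiplication. Then $\theta_j\otimes M(F_j)$ is free of rank one over $\Lambda^*V_j$, with generator $g_j=\theta_j\omega_j$, where $\omega_j$ generates $\Lambda^{\rm top}\tH^0(F_j)$. The difference of the two strands at a crossing $e$ acts as $\pm\iota_{\partial e}$ if the band is absent, and as $\pm e^*\wedge$ if it is present. Choose the arrows so that $a_1-a_2$ acts with the sign $+$.

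The edge maps commute with the action of the difference of any two points of the diagram away from the crossings, and such differences span $V_j$. By the definitions of $r_e$ and $s_e$, an edge $j\to j'$ sends $g_j$ to $\pm g_{j'}$ if it is a merge and to $\pm(a_1-a_2)g_{j'}$ if it is a split. After reversing the order of the factors in each $\Lambda^*V_j$, our edge maps become those of \cite{ORS}, multiplied by these signs. It remains to check the ladybug faces.

Such a face consists of parallel bands $e,f$ attached to a surface $F$, with $e$ additive and $f$ subtractive. It runs from $F\cup f$ to $F\cup e$. Write $\partial e=\sigma\,\partial f$. The product of the four signs does not depend on the choice of generators, so take
\[g_F=\theta\omega,\qquad g_{F\cup f}=\theta\,\iota_{\partial f}\omega,\qquad g_{F\cup e\cup f}=g_{F\cup e}=\theta_e\theta\,\iota_{\partial f}\omega,\]
where $\theta$ collects the variables of the other crossings. The path through $F\cup e\cup f$ has signs $-1$ and $+1$. The path through $F$ has signs $(-1)^{|\theta|}$ and $(-1)^{|\theta|}\sigma$. The cube signs contribute $-1$, so the product is $\sigma$.

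On the other hand, $e$ and $f$ are spanning arcs of an annulus between two circles of $\partial F$. This configuration is determined by $\sigma$ up to an orientation preserving homeomorphism of $S^2$, and changing $\sigma$ reverses one arrow. Thus the two values of $\sigma$ correspond to the two types, as required. Changing the sign in Alexander duality reverses the arrows at all additive crossings, so either convention for X and Y can be obtained.
\end{proof}

\subsection{The unified complex}\label{unified}
Orient $K$ and choose a base point, lying on the circle $a_*$ of each resolution. The elements $(a_1-a_*)\cdots(a_r-a_*)g_j$, one for each set of circles other than $a_*$, form the \emph{Khovanov basis} of $C^o(K)$. We call $a_1,\dots,a_r$ the \emph{dotted} circles. If the resolution has $c$ circles and $K$ has $n^\pm$ crossings of each sign, the gradings are
\[h=\textstyle\sum_ej_e-n^-,\qquad q=c-2-2r+h+n^+-n^-.\]
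As in \cite{HHHK}, the unknot has $q=-1$.

The reduced even complex $C^e(K)$, defined as the quotient by the dot on $a_*$, has a basis indexed in the same way. In these bases the two differentials have entries $0,\pm1$ and agree mod $2$. Since $\ZZ_u=\ZZ\times_{\FF_2}\ZZ$, the fiber product
\[C(K)=C^e(K)\times_{C^e(K)\otimes\FF_2}C^o(K)\]
is a complex of free $\ZZ_u$-modules. It is the reduced unified complex \cite{PS,SSS}. An even map and an odd map which agree mod $2$ define a map of unified complexes.

\section{The twisted complex of a tangle}\label{twisted}

Let $T$ be a diagram of an oriented $2$-stranded tangle, with the base point at a fixed end. Color it so that the two boundary arcs $b_0,b_1$ cut off by $T_0$ are black, with the base point at an end of $b_0$. For $i=0,1$ let $[T,i]=\overline{T_i}\cup T$. The black surfaces of $[T,1]$ are obtained from those of $[T,0]$ by attaching a band $\beta$ from $b_0$ to $b_1$. Put
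\[C^o_T=C^o([T,0])\oplus C^o([T,1]),\qquad u=s_\beta,\qquad v=r_\beta,\]
and grade both summands using the numbers $n^\pm$ of $T$. The edge maps are even, so Lemma \ref{twocells} shows that $u$ and $v$ commute with the differential. Since $uvu=vuv=0$, this is a complex of graded $A$-modules.

Define $C^e_T$ in the same way, with $u$ and $v$ the saddle maps. The two actions agree mod $2$, by the description of merges and splits in the proof of Proposition \ref{isodd}. Let $C_T$ be the fiber product, a complex of $A$-modules over $\ZZ_u$.

\begin{lemma}\label{projective}
A resolution of $T$ consisting of $T_i$ and $m$ circles contributes to $C_T$ a sum of $2^m$ shifts of $A1_i$. The parity of $q+i$ is the same on all of $1_0C_T$ and $1_1C_T$. On $1_iC^o_T$ we have $(-1)^{|x|}=\pm(-1)^{\lfloor q/2\rfloor}$, with a sign depending only on $i$.
\end{lemma}

\begin{proof}
In the $i$-closure of the resolution, the two arcs lie on different circles $a_*$ and $a$. One of $u,v$ merges these and the other splits them again, so $c_i$ puts a dot on $a$, up to a unit. Hence the $2^m$ basis elements of the $i$-closure with no dot on $a$ freely generate copies of $A1_i$ which fill the vertex. The second statement follows from the formula for $q$. For the third, $|x|+\lfloor q/2\rfloor$ is constant mod $2$ at each vertex and is preserved by the edge maps, which are nonzero.
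\end{proof}

\begin{definition}
The twisted complex of $T$ is $(L_T,\delta_T)=L(C_T)$, as in Lemma \ref{embed}.
\end{definition}

Thus each vertex of the cube carries the same figure eights as in \cite{HHHK}.

\section{Invariance and pairing}\label{results}

\subsection{Homotopy invariance}

\begin{proof}[Proof of Theorem \ref{main}]
Reordering the crossings or reversing a core changes the complex by signs which can be absorbed into the basis. Every isotopy is a composition of the first two Reidemeister moves and the move replacing $\sigma_1\sigma_2\sigma_1\sigma_2^{-1}\sigma_1^{-1}\sigma_2^{-1}$ by the trivial braid. Each takes place in a small disk, in which the simpler diagram $T'$ has no crossings. A \emph{local state} is a resolution of the crossings in this disk, together with a choice of dots on the circles contained in it.

We use the standard cancellations in the form given in \cite[Section 6]{LS}; the third move is due to Baldwin \cite{Ba}, and the same cancellations are applied to unified link complexes in \cite{SSS}. They delete the local states in batches, independently of the diagram outside the disk. Each batch spans a subcomplex or a quotient complex of what remains. That complex is the cone of a bijection of basis elements, given by merging an undotted local circle or splitting off a dotted one. At the end one local state is left. Its resolution is that of $T'$, with one extra circle in the case of the first move.

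These assertions depend only on which matrix entries of the differential are nonzero, and all nonzero entries are units. So they hold for both summands of $C_T$. The maps $u$ and $v$ preserve local states. Each deletion is therefore a quasi-isomorphism of complexes of $A$-modules.

For the second and third moves, the surviving black surfaces are those of $T'$. The surviving complex differs from $C_{T'}$ only by a fixed monomial in the $\theta_e$ and by cube signs, so it is isomorphic to $C_{T'}$ by Lemma \ref{signs}. For the first move, the edge map of the new crossing identifies one of the two dottings of the extra circle with $C_{T'}$. Placing a dot on that circle identifies the two dottings with each other, up to the sign of $u$, and Lemma \ref{signs} applies again. All these identifications are signed bijections of Khovanov bases and agree mod $2$ with the even ones, so they hold over $\ZZ_u$ and preserve both gradings.

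Hence $C_T$ and $C_{T'}$ are quasi-isomorphic. They are bounded complexes of projectives, so they are homotopy equivalent, and so are $L_T$ and $L_{T'}$.

Finally, $C^e_T$ is Bar-Natan's complex \cite{BN} with the dot at the base point set to zero. It is therefore $\cG X$, where $X$ is the complex over $\cB$ assigned to $T$ in \cite{KWZ1}. By Lemma \ref{embed} and \eqref{triangles}, the specialization of $L_T$ at $\xi=1$ is the cone of $H$ on $X$, which is the compact invariant of \cite{KWZ1}. Its reduction mod $2$ is the invariant of \cite{HHHK} by the main theorem of \cite{KWZ2}.
\end{proof}

\subsection{Gluing}

\begin{proposition}\label{glue}
For tangle diagrams $V$ and $T$ there is an isomorphism of relatively bigraded complexes $\hom_A(C_V,C_T)\cong C(\overline V\cup T)$.
\end{proposition}

\begin{proof}
Put $U=\overline V$ and make $C_U$ a right module by reversing paths. We construct isomorphisms
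\[C_U\otimes_AC_T\cong C(U\cup T),\qquad C_U\cong\hom_A(C_V,A).\]
In the even theory these are the usual ones, given by saddles and by the Frobenius pairing \cite{Kh,KWZ1}. It suffices to construct odd isomorphisms with the same reductions mod $2$.

Fix resolutions of $U$ and $T$, and let $X$ be the union of their black surfaces along $b_0$ only. Consider three cells: $\alpha$ from $b_0$ to the copy of $b_1$ in $U$, $\beta$ from $b_0$ to the copy in $T$, and $g$ from the first copy to the second. Then $X\cup g$ is the black surface of $U\cup T$. Reduced cohomology takes wedges to direct sums. So as the resolutions vary, $X$, $X\cup\alpha$, $X\cup\beta$ and $X\cup\alpha\cup\beta$ give the four complexes $1_iC^o_U\otimes1_jC^o_T$.

Let $m_0=s_g:M(X)\to M(X\cup g)$. Let $m_1:M(X\cup\alpha\cup\beta)\to M(X\cup g)$ be the pullback under the map sending $g$ to the path $\alpha^{-1}\beta$. This map factors as
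\[X\cup g\subset X\cup\alpha\cup g\xrightarrow{\ \simeq\ }X\cup\alpha\cup\beta,\]
and the equivalence intertwines $s_g$ and $s_\beta$. Lemma \ref{twocells} shows that $m_0$ and $m_1$ are chain maps and that $m_1s_\beta=r_\alpha s_g=m_0r_\alpha$. Factoring through $X\cup\beta\cup g$ gives $m_1s_\alpha=-m_0r_\beta$. Thus $m_0+m_1$ is $A$-balanced, up to signs depending only on the idempotent and the parity of the first factor. By Lemmas \ref{projective} and \ref{signs}, these signs can be absorbed into $C^o_U$. We obtain a chain map $C^o_U\otimes_AC^o_T\to C^o(U\cup T)$.

In terms of diagrams, $m_i$ is the saddle from the connected sum $[U,i]\#[T,i]$, taken at the base points, to $U\cup T$. If the resolution of $U$ has type $T_i$, this saddle merges the unbased boundary circle of $[U,i]$ into a circle of $[T,i]$. On the generators of Lemma \ref{projective} that circle is undotted. So our map is a signed bijection of bases at each vertex, and agrees with the even map mod $2$.

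For the second isomorphism, note that $U$ and $V$ have the same black surfaces, with additive and subtractive crossings interchanged. Let $B$ be the set of crossing bands present in a black surface $F$ of either closure. Multiplication followed by projection gives a perfect pairing between the corresponding vertices of $C^o_U$ and $C^o_V$, with values in the line $\prod_{e\in B}\theta_e\otimes\Lambda^{\rm top}$, where $\Lambda^{\rm top}$ is the top degree part of $M(F)$. The commuting maps $\theta_es_e$ and $s_\beta$ identify all these lines. By the last formula of \eqref{onecell}, $\theta_es_e$ is adjoint to $r_e$, and $u$ is adjoint to $v$ up to a sign depending on parity. By Lemma \ref{signs}, $C^o_U$ is isomorphic to the $\ZZ$-dual of $C^o_V$. Dots are self-adjoint up to sign, so the pairing matches complementary dottings, as in the even theory.

Let $\tau:A\to\ZZ$ be the sum of the coefficients of $c_0$ and $c_1$. It is a nondegenerate trace, and so identifies the $\ZZ$-dual of $C^o_V$ with $\hom_A(C^o_V,A)$.
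\end{proof}

\subsection{Rational closures}

\begin{proof}[Proof of Theorem \ref{pairing}]
We claim that $C_{Q(s)}\simeq\cG W(s)$ up to shift. For $T_0$ and $T_1$ both sides are $A1_i$. Suppose the claim holds for adjacent slopes $s,s'$, and let $s''$ be as in Section \ref{fuk}. By Proposition \ref{glue},
\[N=H^*\big(\hom_A(C_{Q(s)},C_{Q(s')})\big)\]
is the reduced homology of the unknot, so it is free of rank one over $\ZZ_u$.

The complex $C_{Q(s'')}$ is the cone of an element of $N$. This element is a generator. Otherwise it would vanish over some residue field of $\ZZ_u$, and $\hom_A(C_{Q(s)},C_{Q(s'')})$ would have cohomology of dimension $2+1$ over that field, although it computes the homology of an unknot.

The complex $\cG W(s'')$ is the cone of the image in $N$ of the shortest chord. By \eqref{triangles}, $N$ is the cohomology of the cone of $H$ acting on the span of the chords from $W(s)$ to $W(s')$. The shortest chord is the only one of maximal $q$-degree, and $H$ lowers $q$, so its image also generates $N$. The two cones are therefore isomorphic. Every slope is reached by repeating this step, which proves the claim.

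Lemma \ref{embed}, adjunction and Proposition \ref{glue} now give
\[\hom(W(s),L_T)\simeq\hom_A(\cG W(s),C_T)\simeq C(T(s)).\]
These are homotopy equivalences of bounded complexes of free $\ZZ_u$-modules, so they survive any change of coefficients.
\end{proof}

For $W_0$ and $W_1$ the middle term is $1_iC_T=C([T,i])$. In that case the isomorphism preserves the absolute bigrading whenever the orientation extends to the closure.

\section{Immersed curves}\label{geography}

In the rest of the paper we work over a field $\KK$ with $\xi=-1$, and we drop the superscript $o$ from $C_T$ and $L_T$.

\subsection{The dimension formula}

\begin{proof}[Proof of Corollary \ref{curves}]
By \cite[Theorem 4.3]{HKK}, in the bigraded form of \cite[Theorem 1.5]{KWZ1}, $L_T$ is a direct sum of curves with local systems. None is an arc, because the endomorphisms of $L_T$ have finite dimensional cohomology. None is a loop around a corner, because such loops admit no bigrading.

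We pull each component $\gamma$ tight, as in the peg-board diagrams of \cite{HRW,KWZ3}. The completed universal cover of $P^*$ is a CAT(0) space, and $\gamma$ becomes a cyclic chain of straight arcs between corners, meeting at angles at least $\pi$. (A closed straight line can be slid onto such a chain.) We recover $\gamma$ by rounding the corners. Let $s_1,s_2,\dots$ be the slopes of these arcs, and let $s$ be any other slope. Lifts of $\gamma$ and $W(s)$ meet at most once, so their Floer differential vanishes.

We claim that the angle is exactly $\pi$ at every corner other than $*$. The slopes $s$ for which $W(s)$ ends at a given nonspecial corner are dense. If an angle there exceeded $\pi$, we could choose $s$ so that $\gamma$ crosses $W(s)$ twice while rounding the corner. The chord $t$ at that corner would then act nontrivially on one of these intersection points, $x$. The chord $t'$ at the other end of $W(s)$ annihilates $x$. Otherwise the lift of $\gamma$ through $x$ would also meet the lift of $W(s)$ which continues the first lift geodesically through its far end. By convexity the tight curve would contain an arc of slope $s$.

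Now $H$ acts on $W(s)$ as $at+a't'$, and $a\ne0$ because its cone has finite dimensional cohomology. So $H$ would act nontrivially on $H^*(\hom(W(s),L_T))$. This is impossible, since $H$ is central and annihilates $\cF C_T$. The claim follows.

If the $j$th arc has $k_j$ endpoints in common with $W(s)$, then their interiors meet in $\frac12(\Delta(s,s_j)-k_j)$ points, as one sees in the torus covering $P$. Each passage around an endpoint of $W(s)$ adds one intersection, and there are $\frac12\sum k_j$ such passages. Thus $\gamma$ meets $W(s)$ in $\frac12\sum\Delta(s,s_j)$ points. Sum over the components, counted with the ranks of their local systems, and apply Theorem \ref{pairing}.
\end{proof}

\subsection{A null-homotopy}
For $e$ a crossing of $T$ or $e=\beta$, define odd operators on $C_T$ by $x_e=\iota_{\partial e}$ and $y_e=e^*\wedge$. Here $x_e$ is zero at vertices where the band is present, and $y_e$ is zero where it is absent. By \eqref{onecell}, $x_\beta=c_0$ and $y_\beta=c_1$. Let $F_\varnothing$ be the black surface with no bands. Then
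\begin{equation}\label{kirchhoff}
\sum z_ex_e=0\ \text{ if }\sum z_e\,\partial e=0\text{ in }H_0(F_\varnothing),\qquad\quad\sum\varphi(\partial e)\,y_e=0\ \text{ for }\varphi\in H^0(F_\varnothing),
\end{equation}
where the sums include $\beta$.

For an additive crossing put $\epsilon_e=1$ and $k_e=\frac{\partial}{\partial\theta_e}r_e$. For a subtractive one put $\epsilon_e=-1$ and $k_e=s_e$. In both cases give $k_e$ the cube sign of the edge which it reverses. Lemma \ref{twocells} and \eqref{onecell} yield
\begin{equation}\label{ohm}
dk_e+k_ed=x_e-\epsilon_ey_e.
\end{equation}
Each $k_e$ commutes with $v$ and anticommutes with $u$.

Given $\kappa_0,\kappa_1\in\KK$, define an endomorphism of any graded $A$-module by
\[\Theta(x)=(-1)^{\lfloor q(x)/2\rfloor}(\kappa_0c_0+\kappa_1c_1)\,x.\]
It is $A$-linear, because the $c_i$ annihilate $u$ and $v$ on both sides, and it is natural for maps of degree zero.

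\begin{lemma}\label{theta}For some $(\kappa_0,\kappa_1)\ne(0,0)$, the map $\Theta$ is $A$-linearly null-homotopic on $C_T$.
\end{lemma}

\begin{proof}
Consider the symmetric map $J:\tH^0(F_\varnothing)\to\tH_0(F_\varnothing)$ given by $J\varphi=\sum\epsilon_e\varphi(\partial e)\,\partial e$, summed over the crossings. Either $\partial\beta$ lies in the image of $J$, or some $\varphi\in\ker J$ has $\varphi(\partial\beta)\neq0$. In both cases there are $\varphi$ and $z\in\KK$ with $J\varphi=z\,\partial\beta$ and $(z,\varphi(\partial\beta))\ne(0,0)$. For $k=\sum\epsilon_e\varphi(\partial e)k_e$, equations \eqref{kirchhoff} and \eqref{ohm} give
\[dk+kd=z\,c_0+\varphi(\partial\beta)\,c_1.\]
The homotopy $x\mapsto(-1)^{|x|}k(x)$ is $A$-linear. The last statement of Lemma \ref{projective} finishes the proof.
\end{proof}

Suppose $\Theta$ is null-homotopic on a bounded complex $C'$ of finitely generated projectives. Then its Lefschetz number, computed with the trace $\tau$, vanishes. That is,
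\begin{equation}\label{line}
\kappa_0\chi_0(C')+\kappa_1\chi_1(C')=0,\qquad\text{where }\chi_i(C')=\sum(-1)^{h+\lfloor q/2\rfloor}
\end{equation}
is summed over the generators of $C'$ of type $A1_i$. The components of the curve are summands over $\cB$ and need not come from summands over $A$. The next lemma lets us apply \eqref{line} to them nonetheless.

\begin{lemma}\label{lift}
Suppose $\cF C_T\cong L'\oplus L''$, and every morphism $L'\to L''$ of degree $\nu\le0$ vanishes in $D(\cB)$. Then $L'\cong\cF C'$ for a bounded complex $C'$ of finitely generated projective $A$-modules on which the map $\Theta$ of Lemma \ref{theta} is null-homotopic.
\end{lemma}

\begin{proof}
Let $S$ be the set of shifts $q^aL'[b]$ with $b+a/2\ge0$. Degree zero maps out of these objects are the maps out of $L'$ with $\nu\le0$. Let $\cU_\cB\subset D(\cB)$ and $\cU_A\subset D(A)$ be the closures of $S$ and $\cG S$ under direct sums and extensions. By \cite{AJS}, each is the aisle of a $t$-structure. That is, every object lies in a unique triangle with first term in $\cU$ and third term in the right orthogonal $\cU^\perp$. Let $C'\to C_T\to C''$ be this triangle for $\cU_A$.

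By \eqref{triangles}, $\cF\cG L'$ is an extension of $q^{-2}L'[1]$ by $L'$, so $\cF$ maps $\cU_A$ into $\cU_\cB$. By adjunction it maps $\cU_A^\perp$ into $\cU_\cB^\perp$. Since $L'\in\cU_\cB$ and $L''\in\cU_\cB^\perp$, uniqueness gives $\cF C'\cong L'$.

The composite of $\Theta:q^{-2}C'\to C'$ with $C'\to C_T$ vanishes by naturality. So $\Theta$ factors through a map $q^{-2}C'\to C''[-1]$. That map is zero, because $q^{-2}C'[1]\in\cU_A$.

It remains to show that a minimal projective resolution of $C'$ is finite. Let $b^{h,q}$ be its number of generators in bidegree $(h,q)$. Since $\cG\cF C'=\cG L'$ has a finite resolution, the second triangle of \eqref{triangles} gives $b^{h,q}=b^{h-2,q-2}$ for all sufficiently negative $h$. On the other hand, the differentials in the minimal resolution of a simple $A$-module are alternately an arrow and some $c_i$, of $q$-degrees $-1$ and $-2$. As $C'$ has finite dimensional cohomology, $q-\frac32h$ is bounded on the set where $b^{h,q}\ne0$. Together these facts force $b^{h,q}=0$ for sufficiently negative $h$.
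\end{proof}

\subsection{Failure of linearity}

\begin{proof}[Proof of Theorem \ref{nonlinear}]
Suppose that all components are linear. The parity of $q+i$ is constant on $C_T$, so after one overall shift all components are graded for the constant line field. Each then has a phase $\phi\in\RR$, the limit of the phases of its nearly straight representatives. Let $L_\phi$ be the sum of the components of phase $\phi$, and let $s_\phi$ be their slope.

By Section \ref{gradings}, morphisms from a larger phase to a smaller one have $\nu\ge1$. Lemma \ref{lift} therefore applies to $L'=\bigoplus_{\psi\ge\phi}L_\psi$ for every $\phi$. In characteristic zero, \eqref{line} says that the integer vectors $(\chi_0,\chi_1)$ of the resulting complexes $C'$ all lie on one line.

For an object $X$ put
\[f_X(s)=\sum_\nu e^{\pi\sqrt{-1}\,\nu}\dim H^\nu\big(\hom(W(s),X)\big).\]
Since the parity of $q+i$ is fixed, $f_{\cF C'}$ depends linearly on $(\chi_0(C'),\chi_1(C'))$. Taking differences, we see that all the functions $f_{L_\phi}$ are multiples of a single function.

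For $s\ne s_\phi$, the intersections of $W(s)$ with nearly straight representatives of $L_\phi$ all have the same degree $\nu$. Hence
\[|f_{L_\phi}(s)|=\dim H^*\big(\hom(W(s),L_\phi)\big)=m_\phi\,\Delta(s,s_\phi),\]
with $m_\phi>0$ whenever $L_\phi\neq0$. Such functions can be proportional only if all the $s_\phi$ equal one slope $s_0$. This proves the first assertion. It also shows that $\dim\Kh_o(T(s);\KK)$ and $\det T(s)=|f_{L_T}(s)|$ are both constant multiples of $\Delta(s,s_0)$ for $s\neq s_0$.

Now suppose in addition that some closure is the unknot. The branched double cover of $T$ is then the exterior of a knot $Z\subset S^3$, and the covers of the links $T(s)$ are the surgeries on $Z$. The formula for the determinant shows that $s_0$ is the longitude. Evaluating at the unknot shows that the two constants agree. So the closures corresponding to the surgeries $S^3_{\pm1}(Z)$ both have $\dim\Kh_o=1$.

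By Scaduto's spectral sequence \cite{Sc}, $\dim\Kh_o$ bounds the dimension of the framed instanton homology of the branched double cover. Both surgeries are therefore instanton L-spaces. A nontrivial knot with a positive instanton L-space surgery is strongly quasipositive \cite{BS}, and a nontrivial knot and its mirror cannot both be strongly quasipositive. Hence $Z$ is trivial. A tangle whose branched double cover is a solid torus is rational \cite{Li}.

Conversely, the proof of Theorem \ref{pairing} shows that $L_{Q(s)}$ is the cone of $H=at+a't'$ on $W(s)$, with $a,a'\ne0$. This is a figure eight along $W(s)$, which is linear.
\end{proof}

Individual examples need no gauge theory. The $(-2,3)$-pretzel tangle closes to the unknot and to the $(3,5)$ torus knot. The latter has determinant $1$ and a Jones polynomial with three terms. Dimension and determinant are thus not proportional, and the odd curve of this tangle over $\QQ$ has a nonlinear component.

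\section{An example with a higher differential}\label{example}

\begin{proof}[Proof of Theorem \ref{noncollapse}]
In the minimal model $\cL=A\oplus q^2A[-1]$, the part of the differential of $\hom(L_V,L_T)$ which raises the cube grading by one is given by $\mu^2$. The $E_2$ page therefore consists of two copies of $H^*(\hom_A(C_V,C_T))$, and Proposition \ref{glue} identifies it.

Now take $V=T$, write $C=C_T$, and suppose the sequence collapses. We first show that $C$ lifts to a complex of projective modules over $\cB/H^2$. Apply $\hom_A(-,C)$ to the second triangle of \eqref{triangles}. The middle term becomes $\hom(L_T,L_T)$, and counting dimensions shows that the connecting homomorphism is zero. So $C$ is a retract of $\cG\cF C$.

Lift the terms of $C$ to projective $\cB$-modules and $d$ to a map $\tilde d$. Then $\tilde d^2=H\tilde\eta$, and the reduction $\eta$ of $\tilde\eta$ is Eisenbud's operator \cite{E}. It is natural up to homotopy: if a chain map has a lift with $\tilde d\tilde f-\tilde f\tilde d=H\tilde g$, then $\eta f-f\eta=dg+gd$. It vanishes on $\cG\cF C$, which lifts to $\cB$, and hence it is null-homotopic on $C$. If $\eta=dk+kd$, then $\tilde d-H\tilde k$ squares to zero mod $H^2$. Call the resulting graded complex $\widetilde C$.

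We show that no such lift exists for the $(2,-2)$-pretzel tangle when $\operatorname{char}\KK\neq2$. Its bands form two paths of length two from $b_0$ to $b_1$. One consists of additive crossings $e_1,e_2$, and the other of subtractive crossings. The closure $[T,0]$ is the two-component unlink, and $[T,1]$ has three components.

In $[T,0]$, cancel the two pairs of crossings adjacent to $b_0$ and to $b_1$ as in the proof of Theorem \ref{main}. The surviving vertex has all four bands, so its black surface is an annulus. On $1_0C$ the operator $y_{e_1}$ vanishes at all other vertices, so it commutes with the cancellations. Thus $H^*(1_0C)$ lies in a single homological degree and has a basis $g_1$, $g_2=y_{e_1}g_1$. By \eqref{kirchhoff} and \eqref{ohm},
\[c_0=x_\beta=x_{e_1}+x_{e_2}\simeq y_{e_1}+y_{e_2}=2y_{e_1}.\]
Since $D_0=-c_0$ in $A$, we have $D_0g_1=-2g_2$.

Put $R=\KK[H]/(H^2)$. We compute in two ways the Lefschetz number of $D_0$ on the complex of free $R$-modules $1_0\widetilde C$.

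First, this complex is homotopy equivalent to the free module $Rg_1\oplus Rg_2$. For degree reasons there are $a,b\in\KK$ with
\[D_0g_1=-2g_2+aHg_1,\qquad D_0g_2=bHg_2.\]
The relation $D_0^2=HD_0$ gives $2(a+b)=2$. So the Lefschetz number is $\pm H$.

Second, $D_0$ has trace $H$ on $1_0\cB1_0=\KK[H,D_0]/(D_0^2-HD_0)$, and it annihilates $1_0\cB1_1$. So the Lefschetz number is $n_0H$, where $n_i$ counts the generators of $C$ of type $A1_i$ with signs $(-1)^h$. The reduced homology of an $\ell$-component link has ungraded Euler characteristic $\pm2^{\ell-1}$. Hence
\[2n_0+n_1=\pm2,\qquad n_0+2n_1=\pm4.\]
The only integer solutions have $n_0=0$, so the Lefschetz number is zero. This contradiction shows that the spectral sequence does not collapse.
\end{proof}

\end{document}
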